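\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DF}{\mathcal{E}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{A competitive exclusion principle for diploid populations conditioned on non-extinction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study which alleles are still present in a diploid population that has survived for a very long time. The population is modeled by a diffusion with varying size, Mendelian reproduction, an arbitrary number of alleles at one locus, and interactions that need not be symmetric. We find all its quasi-stationary distributions, show that it has a Yaglom limit from every initial state, and give a necessary and sufficient condition for coexistence. Our main result is an exclusion principle. If homozygotes are viable and the competition coefficients lie within a factor $\kappa$ of each other, the number of coexisting alleles is bounded by a constant that depends only on $\kappa$, whatever the initial number of alleles, the growth rates and the noise. For equal competition, viable genotypes and weak noise, the optimal bound is two. In a bi-allelic population, the weak-noise threshold for coexistence is reached when the equilibrium mean growth rate is $\sqrt2$ times that of the better homozygote. We finally treat rigorously the three cases simulated by Coron: neutrality, overdominance and separate niches.
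\end{abstract}

\section{Introduction}

We consider a population of diploid individuals that reproduce sexually and compete or cooperate according to their genotype at one locus with $L$ alleles. Its size fluctuates and eventually hits $0$. Its long-time behavior is therefore described by its Yaglom limit, the limit of its law at time $t$ given survival up to time $t$, and the question is which alleles are present under this limit. For two haploid types, under a symmetry condition on the interactions, \citet{CM} proved that pure competition leaves a single type. \citet{Coron} derived a bi-allelic diploid diffusion from a Mendelian birth-and-death process, studied its Yaglom limit for symmetric interactions, and asked whether both alleles can be present in it. Her simulations suggest that they are not under neutrality, and that they are under overdominance or when genotypes have separate niches. Later results on non-symmetric population diffusions \citep{CVgen,HQSY} condition on the survival of every type, so they do not address this question. We know of no proof of coexistence in the diploid model, and of no result on the number of alleles that it can maintain.

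In a deterministic population, heterozygote advantage can keep any number of alleles at a stable equilibrium (see \citealp{Kingman}). We show that a population conditioned on survival behaves very differently. If homozygotes are viable and the competition coefficients lie within a factor $\kappa$ of each other, every quasi-stationary distribution is carried by populations with at most $K(\kappa)$ alleles (Theorem \ref{thmK}). The bound does not depend on $L$, on the growth rates or on the noise, and it needs no symmetry. If competition is equal, all genotypes are viable and the noise is below a universal threshold, the Yaglom limit contains at most two alleles (Theorem \ref{thmtwo}), and two is attained. These are diploid counterparts of the exclusion theorem of \citet{CM}. We do not know whether the bound two holds at every noise level.

Section \ref{secmodel} introduces the model. In Section \ref{secqsd} we classify the quasi-stationary distributions and reduce coexistence to a comparison between the rates $\lambda_I$ at which sets of alleles $I$ lose one of their members. Reductions of this kind are due to \citet{CM} for two haploid types, to \citet{vDP} for finite chains and to \citet{CVred} for general reducible chains; here a compactness argument gives it directly. In Section \ref{secweak} we compute the exponential order of $\lambda_I$ for weak noise and symmetric interactions. The answer is the depth of a potential well, as in the classical non-degenerate case \citep{Mathieu}, and we adapt the path method of \citet{HKS}. Section \ref{secexcl} contains the two exclusion theorems. In Section \ref{seccases} we return to the three cases of \citet{Coron}, for which we obtain in particular an explicit coexistence threshold, and we show that neither hypothesis of Theorem \ref{thmK} can be removed. Two calculations are left to Appendix \ref{app}.

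\section{Model and absorption}\label{secmodel}

\subsection{Model}

Alleles are labeled $1,\dots,L$, and the genotypes $ij$ and $ji$ are identified. Genotype $ij$ has an intrinsic growth rate $w_{ij}\in\R$, the difference between its birth and natural death parameters. The coefficient $\alpha_{pq,ij}\in\R$ is the competitive pressure of genotype $pq$ on genotype $ij$; it is negative in case of cooperation. A state is a vector $z\in\R_+^L$, where $2z_i$ is the rescaled number of copies of allele $i$. We always write $n=\sum_iz_i$ for the population size and $x=z/n$ for the allele proportions. Genotypes are in Hardy--Weinberg proportions, so allele $i$ has growth rate
\[
g_i(z)=\sum_jw_{ij}x_j-n\sum_{j,p,q}\alpha_{pq,ij}x_jx_px_q .
\]
The mean growth rate is $\bar g=\sum_ix_ig_i=\bar w(x)-n\bar\alpha(x)$, where
\[
\bar w(x)=\sum_{i,j}w_{ij}x_ix_j,\qquad \bar\alpha(x)=\sum_{i,j,p,q}\alpha_{pq,ij}x_ix_jx_px_q .
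\]
Given $\gamma>0$, the population is the diffusion $Z$ with generator
\begin{equation}\label{gen}
\LL f=\gamma\sum_{i,j}A_{ij}\partial_{ij}f+G\cdot\nabla f,\qquad
A_{ij}=\frac12\Big(z_i\one_{i=j}+\frac{z_iz_j}{n}\Big),\quad G_i=z_ig_i(z).
\end{equation}
For $L=2$, the process $2Z$ is the diffusion $(N^A,N^a)$ of \citet{Coron}. Multi-allelic diffusions of this type are derived from individual-based models in \citet{CMV}; we take \eqref{gen} as our starting point. We assume throughout that
\begin{equation}\label{H1}\tag{H1}
\bar\alpha(x)>0\quad\text{for every vector of proportions }x .
\end{equation}
The size $N_t$ and the proportions $X_t$ of $Z_t$ satisfy
\begin{equation}\label{size}
dN_t=\sqrt{2\gamma N_t}\,dB_t+N_t\big(\bar w(X_t)-N_t\bar\alpha(X_t)\big)dt
\end{equation}
for a Brownian motion $B$.

For a nonempty set of alleles $I$, the face $E_I$ is the set of states in which exactly the alleles of $I$ are present, and $\Delta_I$ is the closed simplex of proportions supported by $I$. On $E_I$ the coefficients are smooth and $A\geq\frac12\mathrm{diag}(z)$, so $Z$ is well defined up to its exit time $\tau_I$ from $E_I$. By \eqref{size} and \eqref{H1} it does not explode. As the coefficients are bounded on bounded sets, $Z$ has a limit at $\tau_I$, in a smaller face or at $0$, from which it continues. Lost alleles never come back. We let $T_0$ be the hitting time of $0$ and set
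\[
P_tf(z)=\EE_z\big(f(Z_t)\one_{t<T_0}\big),\qquad P^I_tf(z)=\EE_z\big(f(Z_t)\one_{t<\tau_I}\big)\quad(z\in E_I).
\]
We use two classical consequences of local ellipticity. For $t>0$, $P^I_t$ has a positive density on $E_I$. Moreover the functions $P^I_tf$ with $|f|\leq1$ are smooth, and equicontinuous on compact subsets of $E_I$. Finally, for $a,b>0$,
\begin{equation}\label{scaling}
(aZ_{bt})_{t\geq0}\ \text{ is the same model with parameters }\ (ab\gamma,\;bw_{ij},\;b\alpha_{pq,ij}/a).
\end{equation}

\subsection{Loss of alleles}

\begin{lem}\label{lemloss} Let $t>0$ and $R>0$.
\begin{description}
\item[$(i)$] $\sup_z\EE_z(N_t)<\infty$.
\item[$(ii)$] $\PP_z(\tau_I>t)\to0$ as $\min_{i\in I}z_i\to0$, uniformly over $z\in E_I$ with $n\leq R$.
\item[$(iii)$] If $z\in E_I$ and $\emptyset\neq J\subseteq I$, then $\PP_z(Z_t\in E_J)>0$.
\end{description}
\end{lem}

\begin{proof}
The drift of $N$ is at most $N(C-cN)$ for some $C,c>0$. By Jensen's inequality, $\EE_z(N_t)$ is bounded by a solution of $y'=y(C-cy)$, hence by $C/c+1/(ct)$. This is $(i)$.

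For $(ii)$, fix $R'>R$. Since $e^{-Ct}N_t$ is a supermartingale, $N$ reaches $R'$ before time $t$ with probability at most $Re^{Ct}/R'$. There is $\delta>0$ such that, on $\{n\leq R',\ z_i\leq\delta\}$,
\[
\LL\sqrt{z_i}=-\frac{\gamma(1+x_i)}{8\sqrt{z_i}}+\frac{g_i(z)\sqrt{z_i}}2\leq-1 .
\]
Let $S$ be the first time at which $Z^i\geq\delta$, $N\geq R'$ or $Z\notin E_I$. Optional stopping gives $\EE_z(S)\leq\sqrt{z_i}$ and $\PP_z(Z^i_S=\delta)\leq\sqrt{z_i/\delta}$. Thus
\[
\PP_z(\tau_I>t)\leq Re^{Ct}/R'+\sqrt{z_i}\,\big(t^{-1}+\delta^{-1/2}\big).
\]
We let $z_i\to0$ and then $R'\to\infty$.

For $(iii)$, let $|I|\geq2$ and $j\in I$, and start in $E_I$ near a given point of $E_{I\setminus\{j\}}$. For $s$ small, the alleles other than $j$ are all present at time $s$ with probability at least $3/4$. By $(ii)$, $\tau_I\leq s$ with probability at least $3/4$ if $z_j$ is small enough. So, from a nonempty open subset of $E_I$, the process enters $E_{I\setminus\{j\}}$ before time $s$ with positive probability. The Markov property and the positivity of the densities on each face give the result.
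\end{proof}

\section{Quasi-stationarity and a criterion for coexistence}\label{secqsd}

\subsection{Behavior before the first loss}

All operators act on bounded Borel functions, with the supremum norm.

\begin{prop}\label{propface}
For $t>0$ the operator $P^I_t$ is compact. There are $\lambda_I>0$, a smooth bounded function $\varphi_I>0$ and a probability measure $\nu_I$ on $E_I$, equivalent to Lebesgue measure, such that $P^I_t\varphi_I=e^{-\lambda_It}\varphi_I$, $\nu_IP^I_t=e^{-\lambda_It}\nu_I$ and, for some $C,\eps>0$,
\begin{equation}\label{gap}
\big\|e^{\lambda_It}P^I_tf-\nu_I(f)\varphi_I\big\|_\infty\leq Ce^{-\eps t}\|f\|_\infty .
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{lemloss}$(ii)$ and the Arzel\`a--Ascoli theorem, $\one_{\{n\leq R\}}P^I_t$ is compact. By Lemma \ref{lemloss}$(i)$, $P^I_t\one_{\{n\leq R\}}P^I_t$ converges in norm to $P^I_{2t}$ as $R\to\infty$. This proves compactness.

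The rest is the classical Perron--Jentzsch argument \citep[Chapter V]{Schaefer}. The spectral radius $\rho$ of $P=P^I_1$ is positive, because $P\one_O\geq c\one_O$ for a small ball $O$ and some $c>0$. The Krein--Rutman theorem gives a nonnegative eigenfunction $\varphi_I$ and a nonnegative eigenfunctional $\nu_I$ for $\rho$. If $f_m\downarrow0$, then $Pf_m\to0$ in norm by compactness, so $\nu_I$ is a measure. Since $P$ has a positive density, $\varphi_I>0$ and $\nu_I$ is equivalent to Lebesgue measure. We normalize by $\nu_I(1)=\nu_I(\varphi_I)=1$.

Let $Pf=\zeta f$ with $|\zeta|=\rho$ and $f\neq0$. Integrating $P|f|\geq\rho|f|$ against $\nu_I$ shows that equality holds, so $f$ has constant argument and $\zeta=\rho$. Applying this to $f-\nu_I(f)\varphi_I$, whose integral is zero, gives $f=\nu_I(f)\varphi_I$. There is no Jordan block because $\nu_I(\varphi_I)>0$. Hence $\rho$ is a simple dominant eigenvalue. Since $P^I_t$ commutes with $P$, the assertions follow with $\rho=e^{-\lambda_I}$. Finally $\rho=\PP_{\nu_I}(\tau_I>1)<1$ by Lemma \ref{lemloss}$(ii)$.
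\end{proof}

We write $\lambda_i$ for $\lambda_{\{i\}}$ and $\lambda_{ij}$ for $\lambda_{\{i,j\}}$. Optional stopping and \eqref{gap} give two comparison principles.
\begin{description}
\item[(C1)] If $f>0$ is bounded and $e^{\lambda t}f(Z_t)$ is a local supermartingale on $[0,\tau_I)$, then $\lambda_I\geq\lambda$.
\item[(C2)] Let $D\neq\emptyset$ be open and relatively compact in $E_I$. If $f$ is smooth near $\overline D$, positive in $D$, zero on $\partial D$, and $\LL f\geq-\lambda f$ in $D$, then $\lambda_I\leq\lambda$.
\end{description}

\subsection{Conditioning on non-extinction}

A quasi-stationary distribution is a probability measure $\pi$ on $\R_+^L\setminus\{0\}$ such that $\pi P_t=e^{-\lambda t}\pi$ for some rate $\lambda$ and all $t\geq0$. We call a nonempty set of alleles $J$ \emph{sustainable} if $\lambda_J<\lambda_{J'}$ for every nonempty $J'\subsetneq J$. Singletons are sustainable.

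\begin{thm}\label{thmqsd}
\begin{description}
\item[$(i)$] For each sustainable $J$ there is a unique quasi-stationary distribution $\pi_J$ that charges exactly the faces $E_{J'}$ with $J'\subseteq J$. Its rate is $\lambda_J$. The quasi-stationary distributions are the convex combinations of measures $\pi_J$ with the same rate.
\item[$(ii)$] Let $z\in E_I$ and $\lambda^*=\min_{J\subseteq I}\lambda_J$. Then $\PP_z(Z_t\in\cdot\mid T_0>t)$ converges in total variation to a convex combination of the $\pi_J$ with $J\subseteq I$ sustainable and $\lambda_J=\lambda^*$.
\end{description}
In particular, this Yaglom limit charges $E_I$ if and only if $I$ is sustainable, and it then equals $\pi_I$.
\end{thm}

\begin{proof}
STEP 1. We first find the finite measures $\mu\geq0$ such that $\mu P_1=e^{-\lambda}\mu$. If $\mu_J$ is the restriction of $\mu$ to $E_J$, the equation reads
\begin{equation}\label{tri}
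\mu_J\big(e^{-\lambda}-P^J_1\big)=r_J,\qquad r_J:=\sum_{J'\supsetneq J}(\mu_{J'}P_1)|_{E_J}.
\end{equation}
Let $J$ be maximal among the sets with $\mu_J\neq0$. Then $r_J=0$, so \eqref{gap} shows that $\lambda_J=\lambda$ and that $\mu_J$ is a multiple of $\nu_J$. For nonempty $J'\subsetneq J$ we have $r_{J'}\neq0$ by Lemma \ref{lemloss}$(iii)$. Integrating $\varphi_{J'}$ in \eqref{tri} gives
\[
\big(e^{-\lambda}-e^{-\lambda_{J'}}\big)\mu_{J'}(\varphi_{J'})=r_{J'}(\varphi_{J'})>0 .
\]
Hence $\mu_{J'}\neq0$ and $\lambda_{J'}>\lambda$, and $J$ is sustainable.

Conversely, let $J$ be sustainable and $\lambda=\lambda_J$. For $J'\subsetneq J$, the operator $e^{-\lambda}-P_1^{J'}$ has a positive inverse, given by its Neumann series. Put $\mu_J=\nu_J$ and $\mu_{J'}=0$ for $J'\not\subseteq J$, and solve \eqref{tri} by decreasing cardinality. After normalization this defines $\pi_J$.

The same invertibility shows that a signed solution of \eqref{tri} vanishes if it is carried by faces $E_{J'}$ with $\lambda_{J'}>\lambda$. We apply this twice. Applied to $\pi_JP_t-e^{-\lambda_Jt}\pi_J$, it shows that $\pi_J$ is quasi-stationary. Applied to the difference between $\mu$ and the combination of the $\pi_J$ that agrees with $\mu$ on its maximal faces, it shows that $\mu$ is this combination. This proves $(i)$.

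STEP 2. On the union of the faces $E_J$ with $J\subseteq I$, the operator $P_1$ is block triangular with compact diagonal blocks $P^J_1$. Its $|I|$-th power is therefore compact, and its spectrum lies in the union of the spectra of the blocks. So $e^{-\lambda^*}$ is the only possible spectral value of modulus at least $e^{-\lambda^*}$. By Riesz--Schauder theory, in the dual norm and along the integers,
\[
e^{\lambda^*m}\delta_zP_m=\mu^{(0)}+m\mu^{(1)}+\dots+m^d\mu^{(d)}+o(1).
\]
Lemma \ref{lemloss}$(iii)$ and \eqref{gap} give $\PP_z(T_0>m)\geq ce^{-\lambda^*m}$ with $c>0$, so we may assume that $\mu^{(d)}\neq0$. Then $\mu^{(d)}$ is the norm limit of $m^{-d}e^{\lambda^*m}\delta_zP_m$. It is thus a positive measure with $\mu^{(d)}P_1=e^{-\lambda^*}\mu^{(d)}$. By Step 1 it is a combination of the announced $\pi_J$, and $\mu^{(d)}P_s=e^{-\lambda^*s}\mu^{(d)}$ for all $s$. Writing $P_t=P_{\lfloor t\rfloor}P_{t-\lfloor t\rfloor}$, we get $t^{-d}e^{\lambda^*t}\delta_zP_t\to\mu^{(d)}$, which proves $(ii)$.
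\end{proof}

\section{Weak noise}\label{secweak}

In this section the interactions are symmetric:
\begin{equation}\label{H2}\tag{H2}
\alpha_{pq,ij}=\alpha_{ij,pq}\quad\text{for all }i,j,p,q .
\end{equation}
We introduce the potential $V(z)=n\bar w(x)-\frac12n^2\bar\alpha(x)$, with $V(0)=0$. It is continuous, concave along rays, and tends to $-\infty$ at infinity. The depth of $z\in E_I$ and the barrier of $I$ are
\[
d(z)=\inf_\xi\max_{t\in[0,1]}\big(V(z)-V(\xi_t)\big),\qquad h_I=\sup_{z\in E_I}d(z),
\]
where $\xi$ ranges over continuous paths in $\overline{E_I}$ from $z$ to $\partial E_I=\overline{E_I}\setminus E_I$. The radial path to $0$ shows that $0\leq h_I\leq\max_{\overline{E_I}}V$.

\begin{thm}\label{thmweak}
Under \eqref{H1} and \eqref{H2}, $\gamma\log\lambda_I\to-h_I$ as $\gamma\to0$. This remains true along sequences for which the other parameters also vary, provided that they satisfy \eqref{H2} and converge to parameters satisfying \eqref{H1}; $h_I$ is then computed at the limit.
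\end{thm}

\begin{proof}
By Appendix \ref{apprev}, $\LL$ is symmetric on $E_I$ with respect to $\mm(dz)=e^{V(z)/\gamma}\prod_{i\in I}z_i^{-1}dz_i$. The killed process is associated with the closure of
\[
\DF(f)=\gamma\int A\nabla f\cdot\nabla f\,d\mm,\qquad f\in\mathcal C^\infty_c(E_I).
\]
By \eqref{gap}, $e^{\lambda_It}\int fP^I_tf\,d\mm$ converges for each such $f$, with a positive limit if $f\geq0$ and $f\neq0$. The spectral theorem then gives $\lambda_I=\inf\DF(f)/\int f^2d\mm$. Fix $\eps\in(0,1)$. The constants below do not depend on $\gamma$ or on $f$.

STEP 1 (upper bound). If $h_I=0$, a test function supported in a ball where $V$ oscillates by at most $\eps$ gives $\lambda_I\leq C\gamma e^{\eps/\gamma}$. Otherwise, take $\eps<h_I/5$ and $z$ with $d(z)>h_I-\eps$, and put $V_0=V(z)-d(z)$. The component $O$ of $z$ in $\{V>V_0\}\cap\overline{E_I}$ does not meet $\partial E_I$, by the definition of $d(z)$. Let $\chi$ be smooth, equal to $0$ below $V_0+\eps$ and to $1$ above $V_0+2\eps$. Then $f=\chi(V)\one_O$ belongs to $\mathcal C^\infty_c(E_I)$, and
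\[
\DF(f)\leq C\gamma e^{(V_0+2\eps)/\gamma},\qquad\int f^2d\mm\geq ce^{(V(z)-\eps)/\gamma}.
\]
In both cases, letting $\eps\to0$ gives $\limsup\gamma\log\lambda_I\leq-h_I$.

STEP 2 (large sizes). From now on $f\in\mathcal C^\infty_c(E_I)$ is arbitrary. For every smooth $F>0$, integration by parts and the Cauchy--Schwarz inequality give $\DF(f)\geq\int(-\LL F/F)f^2d\mm$. For $F=e^{n/\gamma}$ we have $-\gamma\LL F/F=n(n\bar\alpha-\bar w-1)$. Hence, for some $R$,
\begin{equation}\label{large}
\int_{\{n>R\}}f^2d\mm\leq\gamma\DF(f)+C\int_{\{n\leq R\}}f^2d\mm .
\end{equation}
We choose $R'>R$ such that $V<\min_{\{n\leq R\}}V-h_I-1$ on $\{n\geq R'-1\}$.

STEP 3 (rare alleles). Let $\delta\in(0,1)$ be such that, in $\{n\leq R'+1\}$, $V$ oscillates by at most $\eps$ on segments of length $\delta$. When all coordinates but $z_i$ are fixed, the Cauchy--Schwarz inequality gives $f^2\leq z_i\int_0^\delta(\partial_if)^2dz_i$ for $z_i\leq\delta$. Therefore
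\[
\int_0^\delta f^2\,\frac{dz_i}{z_i}\leq\delta\int_0^\delta z_i(\partial_if)^2\,\frac{dz_i}{z_i}.
\]
Since $A\geq\frac12\mathrm{diag}(z)$, the set $H=\{n\leq R',\ \min_{i\in I}z_i\leq\delta\}$ satisfies
\begin{equation}\label{hardy}
\int_Hf^2d\mm\leq C\gamma^{-1}e^{\eps/\gamma}\DF(f).
\end{equation}

STEP 4 (the compact part). Let $z\in E_I$ satisfy $n\leq R$ and $\min_iz_i\geq\delta$. Take a path from $z$ to $\partial E_I$ along which $V\geq V(z)-h_I-\eps$. It stays in $\{n\leq R'-1\}$. We stop it at the first point $z'$ where $\min_iz'_i=\delta/2$ and approximate it by a polygonal path $\xi$. We can then choose $r>0$ such that:
\begin{itemize}
\item the $r$-neighborhood of $\xi$ is relatively compact in $E_I$, and $V\geq V(z)-h_I-2\eps$ on it;
\item $V\leq V(z)+\eps$ on the ball $B(z,r)$, and $B(z',r)\subset H$.
\end{itemize}
For $|y|<r$,
\[
f(z+y)^2\leq2f(z'+y)^2+C\int_0^1|\nabla f(\xi_t+y)|^2dt .
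\]
Integrating over $y$, we obtain
\[
\int_{B(z,r)}f^2d\mm\leq Ce^{(h_I+3\eps)/\gamma}\Big(\int_Hf^2d\mm+\gamma^{-1}\DF(f)\Big).
\]
Finitely many such balls cover $\{n\leq R,\ \min_iz_i\geq\delta\}$. Together with \eqref{large} and \eqref{hardy}, this yields $\int f^2d\mm\leq C\gamma^{-1}e^{(h_I+4\eps)/\gamma}\DF(f)$ for $\gamma\leq1$. Hence $\liminf\gamma\log\lambda_I\geq-h_I$.

When the parameters converge, \eqref{large} holds with uniform constants. The other estimates involve $V$ only through the density of $\mm$ on a fixed bounded set, where the potentials converge uniformly. We keep the test functions and paths of the limiting potential, and the estimates change by factors $e^{o(1)/\gamma}$.
\end{proof}

For small $\gamma$, the Yaglom limit therefore selects sets of alleles with the largest barrier. To compute barriers, let
\[
v(x)=\max_{n\geq0}V(nx)=\frac{(\bar w(x)^+)^2}{2\bar\alpha(x)},\qquad v_J=\max_{\Delta_J}v,\qquad v^\partial_J=\max_{j\in J}v_{J\setminus\{j\}},
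\]
with $v_\emptyset=0$. We speak of \emph{equal competition} when all the $\alpha_{pq,ij}$ have the same value $\alpha>0$.

\begin{lem}\label{lembarrier}
\begin{description}
\item[$(i)$] $h_J\geq v_J-v_J^\partial$, with equality if $|J|=1$. Consequently $v_J\leq|J|\max_{J'\subseteq J}h_{J'}$.
\item[$(ii)$] If $|J|\geq2$, then $h_J\leq\sup_x\inf_\xi\max_t\,(v(x)-v(\xi_t))$, where $\xi$ ranges over paths in $\Delta_J$ from $x$ to the boundary of $\Delta_J$.
\item[$(iii)$] For equal competition and $|J|\geq2$, we have $h_J=v_J-v_J^\partial$ if $\bar w$ is strictly concave on $\Delta_J$, and $h_J=0$ otherwise.
\end{description}
\end{lem}

\begin{proof}
If $v_J>v^\partial_J$, the maximum of $V$ on $\overline{E_J}$ is reached in $E_J$, while $V\leq v_J^\partial$ on $\partial E_J$. This gives the first inequality of $(i)$, and the last one follows by induction. For $|J|=1$ we already know that $h_J\leq v_J$.

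For $(ii)$, let $n^*=\bar w^+/\bar\alpha$. From $z=nx$ we move radially to $n^*(x)x$, which increases $V$. We then follow $n^*(\xi_t)\xi_t$, where $V=v(\xi_t)$.

In $(iii)$, $v$ is a nondecreasing function of the quadratic polynomial $\bar w$. If $\bar w$ is concave, then $v\geq\min(v(x),v_J^\partial)$ on the segment from $x$ to a best boundary point, and we apply $(i)$ and $(ii)$. If $\bar w$ is not strictly concave, it is convex in some direction. It is then nondecreasing along a half-line from any $x$, and $(ii)$ gives $h_J=0$.
\end{proof}

\section{The exclusion principle}\label{secexcl}

We no longer assume \eqref{H2}. We consider the following two hypotheses, where $\alpha>0$ and $\kappa\geq1$:
\begin{equation}\label{H3}\tag{H3}
\alpha\leq\alpha_{pq,ij}\leq\kappa\alpha\quad\text{for all }i,j,p,q,
\end{equation}
\begin{equation}\label{H4}\tag{H4}
w_{ii}\geq0\quad\text{for all }i .
\end{equation}
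The first says that all genotypes compete with comparable intensities, and the second that homozygotes are viable.

\subsection{Arbitrary noise}

\begin{thm}\label{thmK}
For every $\kappa\geq1$ there is an integer $K(\kappa)$ with the following property. For every $L$, every $\gamma>0$ and all parameters satisfying \eqref{H3} and \eqref{H4}, every sustainable set has at most $K(\kappa)$ elements. All quasi-stationary distributions, and all Yaglom limits, are therefore carried by populations with at most $K(\kappa)$ alleles.

Moreover, let $J$ be sustainable, $M=\max_{i,j\in J}w_{ij}$ and $w_0=\max_{i\in J}w_{ii}$. If $w_0>0$, then $|J|<1+2\kappa(M/w_0)^2$.
\end{thm}

The proof compares two rates. The rarest of $k$ alleles faces a population at least $k$ times larger than itself, so it is lost quickly. On the other hand, the best genotype always provides one or two alleles that last for a long time.

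By \eqref{scaling} we may assume in this subsection that $\alpha=\gamma=1$. This divides every $w_{ij}$ and every $\lambda_J$ by $\sqrt{\alpha\gamma}$. Let $\ell(s)$ and $\psi_s$ be the rate and the eigenfunction given by Proposition \ref{propface} for the logistic Feller diffusion of \citet{CCLMMS} with growth rate $s$:
\begin{equation}\label{logistic}
y\psi_s''+y(s-y)\psi_s'=-\ell(s)\psi_s\qquad(y>0).
\end{equation}

\begin{lem}\label{lemlog}
We have $\psi_s'>0$, and $\ell$ is nonincreasing. There are $c_0,C_0>0$ such that
\[
c_0e^{-s^2}\leq\ell(s)\leq C_0e^{-s^2/4}\quad\text{for all }s\geq0 .
\]
Under \eqref{H3} and \eqref{H4}, $\lambda_i\leq\sqrt\kappa\,\ell(w_{ii}/\sqrt\kappa)$.
\end{lem}

\begin{proof}
By \eqref{logistic}, $e^{sy-y^2/2}\psi_s'(y)$ is strictly decreasing. If it were nonpositive somewhere, $\psi_s$ would tend to $-\infty$. So $\psi_s'>0$, and (C1) applied to $\psi_s$ gives $\ell(s')\geq\ell(s)$ for $s'\leq s$. By \eqref{scaling}, for $s>0$, $\ell(s)/s$ is the rate for growth and competition coefficients $1$ and noise $s^{-2}$. Theorem \ref{thmweak} gives $\log\ell(s)\sim-s^2/2$ as $s\to\infty$, and the two bounds follow by monotonicity. Finally \eqref{scaling} gives $\lambda_i=\sqrt a\,\ell(w_{ii}/\sqrt a)$ with $a=\alpha_{ii,ii}\in[1,\kappa]$.
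\end{proof}

\begin{lem}\label{lemrare}
Assume \eqref{H3}. Let $|J|=k$ and $\sigma=k/\sqrt{2(k+1)}$, and let $M\geq0$ be an upper bound for the $w_{ij}$ with $i,j\in J$. Then $\lambda_J\geq\sigma\,\ell(M/\sigma)$.
\end{lem}

\begin{proof}
Let $s=M/\sigma$, $f_i(z)=\psi_s(2\sigma z_i)$ and $f=\min_{i\in J}f_i$. Put $y=2\sigma z_i=2\sigma nx_i$. By \eqref{gen} and \eqref{logistic},
\begin{align*}
\LL f_i&=\sigma(1+x_i)\,y\psi_s''(y)+g_i\,y\psi_s'(y)\\
&=-\sigma(1+x_i)\ell(s)f_i+y\psi_s'(y)\big[g_i-(1+x_i)M+2\sigma^2x_i(1+x_i)n\big].
\end{align*}
We have $g_i\leq M-n$ by \eqref{H3}. Where $f=f_i$, allele $i$ is the rarest, so $x_i\leq1/k$ and $2\sigma^2x_i(1+x_i)\leq1$. The bracket is then nonpositive, and $\LL f_i\leq-\sigma\ell(s)f_i$ on $\{f=f_i\}$.

By Tanaka's formula, $df(Z_t)$ is the differential $df_i(Z_t)$ for an index $i$ that achieves the minimum, minus the differential of a nondecreasing process made of local times. Hence $e^{\sigma\ell(s)t}f(Z_t)$ is a local supermartingale on $[0,\tau_J)$, and (C1) applies.
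\end{proof}

\begin{lem}\label{lempair}
There are $M_\kappa,c_\kappa>0$, depending only on $\kappa$, such that under \eqref{H3},
\[
w_{12}\geq M_\kappa\quad\text{and}\quad\max(|w_{11}|,|w_{22}|)\leq\frac{w_{12}}{4\kappa}
\qquad\text{imply}\qquad\lambda_{12}\leq e^{-c_\kappa w_{12}^2}.
\]
\end{lem}

\begin{proof}
Let $M=w_{12}$. We apply \eqref{scaling} with $a=b=1/M$, which divides $\lambda_{12}$ by $M$. In the new units $w_{12}=1$, $|w_{11}|,|w_{22}|\leq1/(4\kappa)$ and $\gamma=M^{-2}$, and the competition coefficients are unchanged.

STEP 1. On $E_{\{1,2\}}$, let $u=z_1z_2/n$ and $U=ue^{-4\kappa^2n}$. Then
\[
G\cdot\nabla\log U=x_2g_1+x_1g_2-4\kappa^2n\bar g .
\]
We have
\[
x_2g_1+x_1g_2\geq x_1^2+x_2^2+x_1x_2(w_{11}+w_{22})-\kappa n\geq\tfrac38-\kappa n,
\qquad\bar g\leq\frac1{4\kappa}+2x_1x_2-n .
\]
Therefore
\[
G\cdot\nabla\log U\geq\tfrac18+\big(2\kappa n-\tfrac12\big)^2-8\kappa^2u .
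\]
Let $U_0=e^{-4\kappa^2}/(128\kappa^2)$, which is smaller than $\max U=1/(16e\kappa^2)$. If $n\geq1$, then $8\kappa^2u\leq2\kappa^2n\leq(2\kappa n-\frac12)^2$. If $n\leq1$ and $U\leq U_0$, then $8\kappa^2u\leq1/16$. So
\[
G\cdot\nabla U\geq U/16\quad\text{on }\{U\leq U_0\}.
\]

STEP 2. The set $D=\{U>U_0/4\}$ is relatively compact in $E_{\{1,2\}}$ and depends only on $\kappa$. On $\overline D$, the quantities $|G\cdot\nabla U|$, $|\sum A_{ij}\partial_{ij}U|$ and $A\nabla U\cdot\nabla U$ are bounded by some $C=C(\kappa)$. Let $\eta=U_0/(128C)$ and $F=\exp(-\eta(U-U_0/4)/\gamma)$. If $\gamma\leq\eta$, then on $\{U_0/4\leq U\leq U_0\}$,
\[
\LL F=-\frac\eta\gamma F\Big(G\cdot\nabla U+\gamma\sum A_{ij}\partial_{ij}U-\eta A\nabla U\cdot\nabla U\Big)\leq0 .
\]
Let $\chi$ be a smooth function with values in $[0,1]$, equal to $1$ below $U_0/2$ and to $0$ above $U_0$. The function $f=1-\chi(U)F$ is positive in $D$ and vanishes on $\partial D$. It satisfies $\LL f\geq0$ in $D$, except possibly on $\{U_0/2<U<U_0\}$. On that set, for $\gamma$ small, $f\geq1/2$ and $|\LL f|\leq C'\gamma^{-1}e^{-\eta U_0/(4\gamma)}$, with $C'=C'(\kappa)$. By (C2), in the original units, $\lambda_{12}\leq2C'M^3e^{-\eta U_0M^2/4}$ for $M$ large enough in terms of $\kappa$. The lemma follows.
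\end{proof}

\begin{proof}[Proof of Theorem \ref{thmK}]
Let $J$ be sustainable with $k=|J|\geq2$, and let $\sigma=k/\sqrt{2(k+1)}$. Lemmas \ref{lemrare} and \ref{lemlog} give
\[
\sigma\ell(M/\sigma)\leq\lambda_J<\min_{i\in J}\lambda_i\leq\sqrt\kappa\,\ell(w_0/\sqrt\kappa).
\]
If $w_0>0$, this forces $\sigma<\sqrt\kappa M/w_0$, because $\ell$ is nonincreasing and $M\geq w_0$. As $\sigma^2>(k-1)/2$, the last assertion follows.

Now assume $k\geq3$, and let $\Lambda$ be the minimum of $\lambda_{J'}$ over the subsets $J'\subset J$ with one or two elements. We claim that
\begin{equation}\label{Lambda}
\Lambda\leq C_1e^{-c_1M^2},
\end{equation}
where $c_1,C_1>0$ depend only on $\kappa$. There are three cases.
\begin{itemize}
\item If $M\leq M_\kappa$, we use $\Lambda\leq\sqrt\kappa\,\ell(0)$.
\item If $w_0\geq M/(4\kappa)$, Lemma \ref{lemlog} gives $\Lambda\leq\sqrt\kappa\,C_0e^{-M^2/(64\kappa^3)}$.
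\item Otherwise $M=w_{ij}$ for some $i\neq j$, and Lemma \ref{lempair} applies to this pair by \eqref{H4}.
\end{itemize}
Combining \eqref{Lambda} with Lemmas \ref{lemlog} and \ref{lemrare}, we get
\[
c_0\,\sigma\,e^{-M^2/\sigma^2}\leq\lambda_J<\Lambda\leq C_1e^{-c_1M^2}.
\]
This is impossible, whatever the value of $M$, if $\sigma\geq\max(c_1^{-1/2},C_1/c_0)$. Hence $k$ is bounded in terms of $\kappa$ alone, and Theorem \ref{thmqsd} completes the proof.
\end{proof}

\subsection{Equal competition: at most two alleles}

\begin{thm}\label{thmtwo}
There is an absolute constant $M_0$ with the following property. Assume equal competition with coefficient $\alpha$, and $w_{ij}\geq0$ for all $i,j$. If
\[
\max_{i,j\in I}w_{ij}\geq M_0\sqrt{\alpha\gamma},
\]
then the Yaglom limit from any $z\in E_I$ is carried by populations with at most two alleles.
\end{thm}

The threshold $M_0$ depends neither on the number of alleles nor on the shape of the matrix $(w_{ij})$. The proof rests on a geometric inequality.

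\begin{lem}\label{lemgeom}
Assume equal competition and \eqref{H4}. If $|J|\geq3$ and $h_J>0$, then $h_{J'}>h_J$ for some $J'\subsetneq J$.
\end{lem}

\begin{proof}
Suppose that $h_J=\max_{J'\subseteq J}h_{J'}>0$, with $k=|J|\geq3$. By Lemma \ref{lembarrier}, $\bar w$ is strictly concave on $\Delta_J$, and $h_{J'}=v_{J'}-v_{J'}^\partial$ for all $J'\subseteq J$. Concavity and \eqref{H4} give $\bar w\geq0$ on $\Delta_J$. Since $h_J>0$, the maximum of $\bar w$ is reached at an interior point $x^*$. Multiplying $(w_{ij})$ and $\alpha$ by positive constants, we may assume that $\bar w(x^*)=1$ and $v=\bar w^2$.

We equip the affine hull of $\Delta_J$ with the Euclidean structure $|y|^2=-\sum w_{ij}y_iy_j$. Then
\[
\bar w(x)=1-|x-x^*|^2 ,
\]
and vertex $i$ is at distance $\rho_i=\sqrt{1-w_{ii}}\leq1$ from $x^*$. Let $r$ be the distance from $x^*$ to the boundary of $\Delta_J$, and $b=1-r^2$. Then $h_J=1-b^2$.

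STEP 1. Choose $i$ with $x_i^*\leq1/k$. The half-line from vertex $i$ through $x^*$ meets the opposite facet at distance $\rho_ix_i^*/(1-x_i^*)$ from $x^*$. Hence $r\leq1/(k-1)$. By Lemma \ref{lembarrier}$(i)$,
\[
1=v_J\leq k(1-b^2)<2kr^2\leq\frac{2k}{(k-1)^2}.
\]
This excludes $k\geq4$. So $k=3$, and the same inequalities give $3/4\leq b\leq\sqrt{2/3}<0.82$.

STEP 2. Let $a=\max_{i\in J}w_{ii}\geq0$ and $\rho=\min_i\rho_i=\sqrt{1-a}$. The edge closest to $x^*$ has barrier at least $b^2-a^2$, and this is at most $h_J=1-b^2$. Thus
\begin{equation}\label{edge}
a^2\geq2b^2-1 .
\end{equation}
The triangle $\Delta_J$ contains the disc with center $x^*$ and radius $r$. The edge joining $i$ and $j$ is therefore seen from $x^*$ under an angle at most $\arccos(r/\rho_i)+\arccos(r/\rho_j)$. The three angles add up to $2\pi$, so
\[
\pi\leq\arccos(r/\rho)+2\arccos r .
\]
This gives $r/\rho\leq\cos(2\arcsin r)=1-2r^2$, that is,
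\[
a\leq1-\frac{1-b}{(2b-1)^2}.
\]
The right-hand side has derivative $(3-2b)/(2b-1)^3$, so it is concave on $[3/4,0.82]$. It lies below its tangent at $b=4/5$, which is $T(b)=\frac49+\frac{175}{27}(b-\frac45)$. The polynomial $T(b)^2-2b^2+1$ is convex. It is negative at both ends of the interval, since
\[
T(3/4)^2=(13/108)^2<1/8,\qquad T(0.82)^2=(31/54)^2<0.33<2(0.82)^2-1 .
\]
Hence $a^2\leq T(b)^2<2b^2-1$, which contradicts \eqref{edge}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmtwo}]
Suppose that no such $M_0$ exists. By \eqref{scaling} and Theorem \ref{thmqsd}, there is a sequence of models with $\alpha=1$, $\max_{i,j\in I}w_{ij}=1$ and $\gamma\to0$, each having a sustainable set $J\subseteq I$ with
\[
|J|\geq3\quad\text{and}\quad\lambda_J=\min_{J'\subseteq I}\lambda_{J'} .
\]
By Theorem \ref{thmK}, $|J|\leq K(1)$. We remove from $I$ all alleles except those of $J$ and those of one genotype with growth rate $1$. The displayed properties are preserved, and now $|I|\leq K(1)+2$.

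After relabeling and passing to a subsequence, $I$ and $J$ are fixed, and $(w_{ij})_{i,j\in I}$ converges to a nonnegative matrix with largest entry $1$. For this matrix, Theorem \ref{thmweak} gives $h_J=\max_{J'\subseteq I}h_{J'}$. This maximum is at least $v_I/|I|>0$, by Lemma \ref{lembarrier}$(i)$. This contradicts Lemma \ref{lemgeom}.
\end{proof}

\section{Three biological cases}\label{seccases}

We now turn to the situations simulated in Section 5 of \citet{Coron}. The population starts with all $L$ alleles present, and $\pi$ denotes its Yaglom limit. The first result covers neutrality. It also covers every model with equal competition and no overdominance, that is, with $w_{ij}\leq\max(w_{ii},w_{jj})$ for all $i,j$.

\begin{prop}
Assume equal competition, and that the maximum of $\bar w$ is reached at a vertex. Then, for every $\gamma>0$, $\pi$ is carried by populations with a single allele.
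\end{prop}

\begin{proof}
Take $\alpha=\gamma=1$ and assume that $\bar w\leq w_{11}$. Let $\psi=\psi_{w_{11}}$. By \eqref{size} and $\psi'>0$, the process $e^{\lambda_1t}\psi(N_t)\one_{t<T_0}$ is a supermartingale. If $|J|\geq2$, Lemma \ref{lemloss}$(iii)$ gives
\[
e^{-\lambda_1}\nu_J(\psi(n))\geq\EE_{\nu_J}\big(\psi(N_1)\one_{1<T_0}\big)>\EE_{\nu_J}\big(\psi(N_1)\one_{1<\tau_J}\big)=e^{-\lambda_J}\nu_J(\psi(n)).
\]
So $\lambda_J>\lambda_1$, and Theorem \ref{thmqsd} applies.
\end{proof}

\begin{rem}
In the neutral case, $x_i\psi(n)$ is a bounded eigenfunction with rate $\lambda_1$ for each $i$. It follows that $\pi=\sum_ix_i\pi_{\{i\}}$, where $x$ is the vector of initial proportions. When several sustainable sets have the minimal rate, the Yaglom limit can thus depend on the initial state, contrary to what is stated in Section 4.3 of the preprint \citet{Coron}.
\end{rem}

The second case is overdominance. For $L=2$, let $p=\pi(E_{\{1,2\}})$ be the probability of coexistence, which is $\nu_X(]0,1[)$ in the notation of \citet{Coron}. By Theorem \ref{thmqsd}, we always have $p<1$, and $p>0$ if and only if $\lambda_{12}<\min(\lambda_1,\lambda_2)$.

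\begin{prop}\label{propover}
Let $L=2$.
\begin{description}
\item[$(i)$] Fix $\gamma$, $w_{11}$, $w_{22}$ and arbitrary positive competition coefficients. Then $p\to1$ as $w_{12}\to\infty$.
\item[$(ii)$] Assume equal competition and $w_{12}>w_0:=\max(w_{11},w_{22})\geq0$. Let
\[
w^*=\max\bar w=\frac{w_{12}^2-w_{11}w_{22}}{2w_{12}-w_{11}-w_{22}} .
\]
If $w^*>\sqrt2\,w_0$, then $p\to1$ as $\gamma\to0$. If $w^*<\sqrt2\,w_0$, then $p=0$ for all small $\gamma$.
\end{description}
\end{prop}

\begin{proof}
Suppose that $\{1,2\}$ is sustainable. Then $\pi(F)=\lambda_{12}\EE_\pi\int_0^{T_0}\one_F(Z_t)dt$ for every Borel set $F$. The strong Markov property gives $1-p\leq\lambda_{12}\Theta$, where $\Theta$ is the supremum of $\EE_z(T_0)$ over states with a single allele. Appendix \ref{appmean} shows that $\Theta<\infty$, and that
\[
\limsup_{\gamma\to0}\gamma\log\Theta\leq\max(h_{\{1\}},h_{\{2\}}).
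\]
In $(i)$, the quantities $\lambda_1$, $\lambda_2$ and $\Theta$ are fixed, and $\lambda_{12}\to0$ by Lemma \ref{lempair}. In $(ii)$, Lemma \ref{lembarrier} gives
\[
h_{\{1,2\}}=\frac{(w^*)^2-w_0^2}{2\alpha},\qquad\max(h_{\{1\}},h_{\{2\}})=\frac{w_0^2}{2\alpha},
\]
and we conclude with Theorem \ref{thmweak}.
\end{proof}

For $w_{11}=w_{22}>0$, the threshold is $w_{12}=(2\sqrt2-1)w_{11}$. There is thus a whole range of overdominance in which the deterministic polymorphism is stable, while the Yaglom limit has a single allele for weak noise. The growth rates $w_{11}=w_{22}=1$ and $w_{12}=5$ used by \citet{Coron} lie above the threshold. Proposition \ref{propover} also shows that the bound two in Theorem \ref{thmtwo} is attained.

The third case is that of separate niches, where \eqref{H3} fails.

\begin{prop}\label{propniches}
Let $w_{ij}=w>0$ for all $i,j$. Let $\alpha_{pq,ij}=\alpha>0$ if $pq$ and $ij$ are the same genotype, and $\alpha_{pq,ij}=0$ otherwise. Then, for every $L$ and all small enough $\gamma$, the $L$ alleles coexist with positive probability under $\pi$.
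\end{prop}

\begin{proof}
Here $\bar\alpha(x)=\alpha\big(2(\sum x_i^2)^2-\sum x_i^4\big)$. For $i\neq j$,
\[
(x_i-x_j)(\partial_i\bar\alpha-\partial_j\bar\alpha)=4\alpha(x_i-x_j)^2\Big(2\sum_qx_q^2-x_i^2-x_ix_j-x_j^2\Big)\geq0 .
\]
Summing over $i,j\in J$, we see that $v=w^2/(2\bar\alpha)$ is nondecreasing along every segment of $\Delta_J$ directed toward the barycenter. So $v_J$ depends only on $k=|J|$, and equals
\[
v_k=\frac{w^2}{2\alpha}\,\frac{k^3}{2k-1}=\frac{w^2}{2\alpha}\Big(\frac{k^2}2+\frac k4+\frac18+\frac1{8(2k-1)}\Big).
\]
Consider the path from $x$ to the barycenter of $\Delta_J$, and then to the barycenter of a facet. Along it, $v\geq\min(v(x),v_{k-1})$. By Lemma \ref{lembarrier}, $h_J=v_k-v_{k-1}$, with $v_0=0$. This is strictly increasing in $k$, because $v_k$ is strictly convex for $k\geq1$ and $v_2=\frac83v_1>2v_1$. By Theorem \ref{thmweak}, $\{1,\dots,L\}$ is sustainable for small $\gamma$.
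\end{proof}

\begin{rem}
Neither hypothesis of Theorem \ref{thmK} can be removed. By the last assertion of Theorem \ref{thmweak}, Proposition \ref{propniches} still holds if a small positive constant is added to all the competition coefficients. Hence $K(\kappa)$ must tend to infinity with $\kappa$. Next, take equal competition, $w_{ij}=1$ for $i\neq j$, and $w_{ii}=2-L$. Then $\bar w=1-(L-1)\sum x_i^2$ is nonpositive on every proper face and positive at the barycenter. Only $\{1,\dots,L\}$ has a positive barrier, so all $L$ alleles coexist for small $\gamma$.
\end{rem}

\appendix
\section{Calculations}\label{app}

\subsection{Reversibility}\label{apprev}

We work on $E_I$, and all indices range over $I$. Let $\varrho=\prod_iz_i^{-1}$. The function $z_i\varrho$ does not depend on $z_i$, and $z_i\varrho/n$ is homogeneous of degree $-|I|$. Euler's identity then gives $\sum_j\partial_j(A_{ij}\varrho)=0$.

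Put $w_i=\sum_jw_{ij}x_j$ and $c_i=\sum_{j,p,q}\alpha_{pq,ij}x_jx_px_q$, so that $g_i=w_i-nc_i$. Under \eqref{H2},
\[
\partial_i(n\bar w)=2w_i-\bar w,\qquad\partial_i\big(\tfrac12n^2\bar\alpha\big)=2nc_i-n\bar\alpha .
\]
Hence $\partial_iV=2g_i-\bar g$ and $\sum_jx_j\partial_jV=\bar g$. It follows that
\[
(A\nabla V)_i=\tfrac12z_i(2g_i-\bar g)+\tfrac12z_i\bar g=G_i ,
\]
and therefore $\LL f=\gamma\,(\varrho e^{V/\gamma})^{-1}\operatorname{div}\big(\varrho e^{V/\gamma}A\nabla f\big)$.

\subsection{Mean extinction time with one allele}\label{appmean}

For a single allele, $V(y)=wy-\alpha y^2/2$ and the barrier is $h=\max V$. The Green function formula for one-dimensional diffusions gives
\[
\sup_z\EE_z(T_0)=\int_0^\infty\frac1{\gamma s}\int_0^se^{(V(s)-V(y))/\gamma}\,dy\,ds .
\]
For $y\leq s$, concavity gives $V(y)\geq\min(0,V(s))$, so $V(s)-V(y)\leq h$. If moreover $s\geq R:=1+4w^+/\alpha$, then $V(s)-V(y)\leq-\alpha s(s-y)/4$. Thus
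\[
\sup_z\EE_z(T_0)\leq\frac R\gamma e^{h/\gamma}+\frac4{\alpha R}.
\]

\end{document}
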